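\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Pure isometries and direct limits]{Pure isometries, direct limits,\\ and multiresolution analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baggett, Larsen, Packer, Raeburn and Ramsay construct multiresolution analyses using two theorems: one identifies the direct limit associated to an isometry, and the other shows that the isometry associated to a filter is pure. We give short, self-contained proofs of both. The identification comes from a single invariant subspace, which turns out to be the graph of the required isomorphism. Purity comes from a single limit in $L^1$, and needs no martingales, recurrence or almost-everywhere convergence.
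\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a Hilbert space carrying a unitary operator $D$ and a unitary representation $\lambda$ of an abelian group. A \emph{generalized multiresolution analysis} (GMRA) relative to $D$ and $\lambda$ is an increasing sequence $\{V_n:n\in\Z\}$ of closed subspaces, with dense union and zero intersection, such that $V_{n+1}=D^{-1}V_n$ and $V_0$ is $\lambda$-invariant. The restriction of $D$ to $V_0$ is then an isometry. In wavelet theory this isometry is typically modelled by an operator $S_m:f\mapsto m\,(f\circ\beta)$, where $\beta$ is an endomorphism of a compact group and $m$ is a filter. Larsen and Raeburn \cite{LR} showed how to recover the whole space from $S_m$ by taking a direct limit.

Baggett, Larsen, Packer, Raeburn and Ramsay developed this idea into a general method \cite{BLPRR}. Their main theorem \cite[Theorem~4.1]{BLPRR} identifies the direct limit of an isometry $S$ on $H$ inside a given Hilbert space, and says that the result is a GMRA exactly when $S$ is \emph{pure}, that is, when $\bigcap_{n\geq0}S^nH=\{0\}$. To obtain a GMRA from a filter they need a second theorem \cite[Theorem~3.1]{BLPRR}, which says in effect that $S_m$ is pure unless $|m|=1$ almost everywhere. Here we reprove both theorems in their original generality.

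The purity theorem contains the analytic difficulty, and is where we gain most. For the circle it is due to Bratteli and Jorgensen \cite[Theorem~3.1]{BJ}. The proof in \cite{BLPRR} starts from a pointwise limit theorem \cite[Proposition~12]{BLMPR}, which rests on the reverse martingale convergence theorem and a zero-one law, and continues with Egorov's theorem and Poincar\'e recurrence. The extension to matrix filters by Baggett, Furst, Merrill and Packer \cite[Theorem~3]{BFMP1} uses reverse martingales and ergodicity. A version for more general endomorphisms, due to Dutkay and Jorgensen \cite[Theorem~3.9]{DJ2}, goes through the growth rate of the products $\prod_{j<n}|m\circ\beta^j|$. We keep from \cite[Lemma~10]{BLMPR} the observation that if $f=S_m^nf_n$, then $|f_n|^2$ is an average of $|f|^2$. Our point is that one can then take a limit \emph{in norm} in the relation $f_n=S_mf_{n+1}$ and read off $|m|=1$. The norm convergence needs only the density of the trigonometric polynomials.

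The original proof of the identification theorem is already short, so the gain there is more modest. That proof invokes the universal property, checks two intertwining relations on each stage of the direct system, and quotes \cite[Theorem~5]{BLMPR} for the GMRA. We instead write down the graph of the isomorphism. One check of invariance then gives both intertwining relations, together with the nesting and invariance required of a GMRA. Viewing an intertwiner as an invariant graph is a standard device, and the theorem itself is a covariant form of the uniqueness of minimal unitary extensions; closely related statements appear in \cite[Theorem~3.6]{DJ1} and \cite[\S4]{BFMP2}.

In \S\ref{sec:limit} we describe the direct limit, and in \S\ref{sec:filters} the isometries associated to filters. We prove the purity theorem in \S\ref{sec:pure} and the identification theorem in \S\ref{sec:id}. The two proofs are independent of each other, and neither uses a result from the papers cited above.

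\subsection*{Notation and standing assumptions}
As in \cite{BLPRR}, $\Gamma$ is a countable abelian group, and $\alpha$ is an injective endomorphism of $\Gamma$ whose range has finite index $N$ and which satisfies $\bigcap_{n\geq0}\alpha^n(\Gamma)=\{0\}$. Integrals over the compact dual $\widehat\Gamma$ are taken with respect to Haar probability measure, and $\widehat\gamma$ denotes the character $\omega\mapsto\omega(\gamma)$. The dual endomorphism $\beta:\omega\mapsto\omega\circ\alpha$ is surjective, and $\ker\beta^n$ is the annihilator of $\alpha^n(\Gamma)$, which has $N^n$ elements. The image of Haar measure under $\beta$ is a translation-invariant probability measure, so $\beta$ is measure-preserving. For a Borel set $B$, we regard $L^2(B)$ as the space of functions in $L^2(\widehat\Gamma)$ which vanish off $B$. Numbered results in other papers are cited from their arXiv versions.

\section{Dilation and translation in a direct limit}\label{sec:limit}

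We first recall the objects which appear in the identification theorem (see \cite{LR} and \cite[\S2]{BLMPR}). Let $S$ be an isometry on a Hilbert space $H$, and let $\mu$ be a unitary representation of $\Gamma$ on $H$ with $S\mu_\gamma=\mu_{\alpha(\gamma)}S$.

Consider the sequences $(h_k)_{k\geq0}$ in $H$ which satisfy $h_{k+1}=Sh_k$ for all large $k$, and identify two of them if they eventually agree. The eventual value of $(h_k\,|\,h_k')$ defines an inner product, and the completion is the direct limit $H_\infty$. The canonical isometry $U_n:H\to H_\infty$ takes $h$ to the sequence with $h_k=S^{k-n}h$ for $k\geq n$, and each of our sequences lies in the range of some $U_n$. The formulas
\[
S_\infty(h_k)=(Sh_k)\quad\text{and}\quad\mu_\infty(\gamma)(h_k)=(\mu_{\alpha^k(\gamma)}h_k)
\]
define a unitary operator $S_\infty$, whose inverse shifts sequences to the right, and a unitary representation $\mu_\infty$. They satisfy $S_\infty U_n=U_nS$ and $\mu_\infty(\gamma)U_n=U_n\mu_{\alpha^n(\gamma)}$, which are the relations used to characterize them in \cite{BLPRR}. We shall need only that
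\begin{equation}\label{limit}
S_\infty U_0=U_0S,\qquad \mu_\infty(\gamma)U_0=U_0\mu_\gamma,\qquad S_\infty\mu_\infty(\gamma)=\mu_\infty(\alpha(\gamma))S_\infty,
\end{equation}
and that the subspaces $S_\infty^{-n}U_0H=U_nH$ have dense union.

\section{Filters and averages}\label{sec:filters}

For a Borel function $u$ on $\widehat\Gamma$, we denote by $Lu$ its average over the fibres of $\beta$:
\[
(Lu)(\omega)=\frac1N\sum_{\beta(\zeta)=\omega}u(\zeta).
\]
This is again Borel, because $\beta$ is a finite covering map. The function $(Lu)\circ\beta$ is an average of translates of $u$, and $\beta$ preserves measure, so $\int Lu=\int u$ for integrable $u$. Since $|Lu|\leq L|u|$, it follows that $L$ is a contraction on $L^1(\widehat\Gamma)$.

Let $B$ be a Borel subset of $\widehat\Gamma$. A \emph{filter on $B$} is a Borel function $m:\widehat\Gamma\to\C$ which vanishes off $B$ and satisfies
\begin{equation}\label{filter}
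\sum_{\beta(\zeta)=\omega}|m(\zeta)|^2=N\chi_B(\omega)\quad\text{for almost all $\omega$.}
\end{equation}
Equation~\eqref{filter} says that $L(|m|^2)=\chi_B$, and it implies that $|m|^2\leq N$ almost everywhere. We define\footnote{In \cite[Theorem~3.1]{BLPRR} the vanishing of $m$ off $B$ is implicit in the requirement that $S_m$ map $L^2(B)$ into itself, since \eqref{filter} forces $S_m\chi_B=m$. It is explicit in the definition of filter in \cite{BLMPR}, on which that theorem draws.} $S_m$ on $L^2(B)$ by $S_mf=m\,(f\circ\beta)$. Since $f\circ\beta$ is constant on fibres, $L(|S_mf|^2)=L(|m|^2)\,|f|^2$, and hence
\begin{equation}\label{key}
L(|S_mf|^2)=|f|^2\quad\text{for $f\in L^2(B)$.}
\end{equation}
Integrating \eqref{key} shows that $S_m$ is an isometry.

\section{When a filter gives a pure isometry}\label{sec:pure}

The following is \cite[Theorem~3.1]{BLPRR}.

\begin{theorem}\label{pure}
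Let $m$ be a filter on $B$. The isometry $S_m$ on $L^2(B)$ is pure whenever
\begin{enumerate}
\item[\textnormal{(a)}] the complement of $B$ has positive measure, or
\item[\textnormal{(b)}] the set $\{\omega:|m(\omega)|\neq1\}$ has positive measure.
\end{enumerate}
\end{theorem}

For the proof we need to know that repeated averaging flattens an integrable function. This is a classical fact (in the language of ergodic theory, it says that $\beta$ is exact), and it has a quick direct proof.

\begin{lemma}\label{flat}
For every $u\in L^1(\widehat\Gamma)$, the functions $L^nu$ converge in $L^1$ to the constant $\int u$.
\end{lemma}

\begin{proof}
The $L^n$ are contractions and the characters span a dense subspace of $L^1(\widehat\Gamma)$, so we may suppose that $u=\widehat\gamma$. If $\gamma=0$, then $L^nu=u=1$. Otherwise, for all large $n$ we have $\gamma\notin\alpha^n(\Gamma)$, and so $\widehat\gamma$ is a nontrivial character of $\ker\beta^n$. Its average over each coset of $\ker\beta^n$ then vanishes, which says that $L^n\widehat\gamma=0=\int\widehat\gamma$.
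\end{proof}

\begin{proof}[Proof of Theorem~\ref{pure}]
Suppose that $S_m$ is not pure, so that some unit vector $f$ can be written as $S_m^nf_n$ for every $n$. By \eqref{key} and Lemma~\ref{flat},
\begin{equation}\label{toone}
|f_n|^2=L^n(|f|^2)\to1\quad\text{in $L^1(\widehat\Gamma)$.}
\end{equation}
Since $S_m$ is injective, we have $f_n=S_mf_{n+1}$, and therefore
\[
|f_n|^2=|m|^2\,\big(|f_{n+1}|^2\circ\beta\big).
\]
The left side tends to $1$ in $L^1$. Because $m$ is bounded and $\beta$ preserves measure, the right side tends to $|m|^2$. Thus $|m|=1$ almost everywhere, and $\chi_B=L(|m|^2)=1$ almost everywhere. So both (a) and (b) fail.
\end{proof}

\begin{remark}
The same limit describes the space $M:=\bigcap_nS_m^nL^2(B)$ when it is nonzero, and so recovers \cite[Remark~3.2]{BLPRR} and the rest of \cite[Theorem~3.1]{BJ}. In that case $|m|=1$, so a unit vector $f\in M$ satisfies $|f|=|f_n|\circ\beta^n$, and \eqref{toone} gives
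\[
\big\||f|^2-1\big\|_1=\big\||f_n|^2-1\big\|_1\to0.
\]
Hence $|f|=1$ almost everywhere. Polarizing, we find that $f\overline g=(f\,|\,g)$ almost everywhere for all $f,g\in M$, so $M$ cannot contain two orthogonal unit vectors. Thus $M$ is spanned by one function $\xi$ of modulus $1$. Since $S_mM\subset M$, we have $m\,(\xi\circ\beta)=c\,\xi$ for some $c\in\T$.
\end{remark}

\section{Recognizing the direct limit}\label{sec:id}

We now come to the main theorem of \cite{BLPRR}.

\begin{theorem}\label{id}
Let $S$, $\mu$ and $H$ be as in \S\textnormal{\ref{sec:limit}}. Let $D$ be a unitary operator and $\lambda$ a unitary representation of $\Gamma$ on a Hilbert space $K$, with $D\lambda_\gamma D^*=\lambda_{\alpha(\gamma)}$. Let $R:H\to K$ be an isometry satisfying
\begin{equation}\label{hyp}
RS=DR\quad\text{and}\quad R\mu_\gamma=\lambda_\gamma R\quad\text{for all $\gamma\in\Gamma$.}
\end{equation}
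Write $V_n:=D^{-n}RH$ for $n\in\Z$, and $K_0:=\overline{\bigcup_{n\geq0}V_n}$. Then there is a unitary $R_\infty:H_\infty\to K_0$ with $R_\infty U_n=D^{-n}R$ which carries $S_\infty$ to $D|_{K_0}$ and $\mu_\infty$ to $\lambda|_{K_0}$. Moreover, $\{V_n\}$ is a GMRA for $K_0$ relative to $D$ and $\lambda$ precisely when $S$ is pure.
\end{theorem}

\begin{proof}
On $H_\infty\oplus K$, put $\Delta:=S_\infty\oplus D$ and $\Lambda:=\mu_\infty\oplus\lambda$. By \eqref{limit} and \eqref{hyp}, the subspace
\[
G_0:=\{(U_0h,Rh):h\in H\}
\]
is invariant under $\Delta$ and $\Lambda$. So the subspaces $G_n:=\Delta^{-n}G_0$ increase with $n$, and for $n\geq0$ they are $\Lambda$-invariant, because $\Lambda_\gamma\Delta^{-n}=\Delta^{-n}\Lambda_{\alpha^n(\gamma)}$. The closure $G$ of their union is therefore invariant under $\Delta$, $\Delta^{-1}$ and $\Lambda$.

The two coordinates of a vector in $G_n$ have the same norm, and hence the same holds in $G$. Thus $G$ is the graph of an isometry $R_\infty$ between closed subspaces. Since $G_n=\{(U_nh,D^{-n}Rh):h\in H\}$ for $n\geq0$, these subspaces are $H_\infty$ and $K_0$, and $R_\infty U_n=D^{-n}R$. The invariance of $G$ says exactly that $R_\infty$ carries $S_\infty^{\pm1}$ to $D^{\pm1}$ and $\mu_\infty$ to $\lambda$.

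The closed subspace $V_n$ is the set of second coordinates of $G_n$, so the $V_n$ increase and $V_0$ is $\lambda$-invariant. The only axiom of a GMRA still in question is the one on the intersection, and
\[
\bigcap_{n\in\Z}V_n=\bigcap_{n\geq0}D^nRH=R\Big(\bigcap_{n\geq0}S^nH\Big)
\]
is zero precisely when $S$ is pure.
\end{proof}

Putting the two theorems together gives the form in which they are applied in \cite{BLPRR}, both to classical wavelets and to wavelets on the Cantor set.

\begin{cor}
Let $m$ be a filter on $B$ satisfying \textnormal{(a)} or \textnormal{(b)} of Theorem~\ref{pure}, and define $\mu$ on $L^2(B)$ by $\mu_\gamma f=\widehat\gamma f$. Let $(K,D,\lambda)$ be as in Theorem~\ref{id}, and let $R:L^2(B)\to K$ be an isometry satisfying \eqref{hyp} with $S=S_m$. Then the subspaces $D^{-n}R(L^2(B))$ form a GMRA for the closure of their union.
\end{cor}

\begin{proof}
Since $\widehat\gamma\circ\beta=\widehat{\alpha(\gamma)}$, we have $S_m\mu_\gamma=\mu_{\alpha(\gamma)}S_m$. So Theorem~\ref{id} applies, and $S_m$ is pure by Theorem~\ref{pure}.
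\end{proof}

\section*{Conclusions}

The passage from a filter and an intertwining isometry to a GMRA requires only elementary Hilbert-space geometry and the density of the characters in $L^1(\widehat\Gamma)$. The earlier proof of purity followed the functions $f_n$ along individual orbits of $\beta$, and this is what called for martingales and recurrence. Convergence in norm is enough, because the relation between $f_n$ and $f_{n+1}$ does not depend on $n$ and is preserved under limits in $L^1$.

\begin{thebibliography}{9}

\bibitem{BFMP1} L.~W. Baggett, V. Furst, K.~D. Merrill and J.~A. Packer, \emph{Generalized filters, the low-pass condition, and connections to multiresolution analyses}, J. Funct. Anal. \textbf{257} (2009); arXiv:0812.2042.

\bibitem{BFMP2} L.~W. Baggett, V. Furst, K.~D. Merrill and J.~A. Packer, \emph{Classification of generalized multiresolution analyses}, J. Funct. Anal. \textbf{258} (2010); arXiv:0910.5446.

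\bibitem{BLMPR} L.~W. Baggett, N.~S. Larsen, K.~D. Merrill, J.~A. Packer and I. Raeburn, \emph{Generalized multiresolution analyses with given multiplicity functions}, J. Fourier Anal. Appl. \textbf{15} (2009); arXiv:0710.2071.

\bibitem{BLPRR} L.~W. Baggett, N.~S. Larsen, J.~A. Packer, I. Raeburn and A. Ramsay, \emph{Direct limits, multiresolution analyses, and wavelets}, J. Funct. Anal. \textbf{258} (2010), 2714--2738; arXiv:0809.0500.

\bibitem{BJ} O. Bratteli and P.~E.~T. Jorgensen, \emph{Isometries, shifts, Cuntz algebras and multiresolution wavelet analysis of scale $N$}, Integral Equations Operator Theory \textbf{28} (1997); arXiv:funct-an/9612003.

\bibitem{DJ1} D.~E. Dutkay and P.~E.~T. Jorgensen, \emph{Wavelet constructions in non-linear dynamics}, Electron. Res. Announc. Amer. Math. Soc. \textbf{11} (2005), 21--33; arXiv:math/0501145.

\bibitem{DJ2} D.~E. Dutkay and P.~E.~T. Jorgensen, \emph{Hilbert spaces built on a similarity and on dynamical renormalization}, J. Math. Phys. \textbf{47} (2006); arXiv:math/0503343.

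\bibitem{LR} N.~S. Larsen and I. Raeburn, \emph{From filters to wavelets via direct limits}, Contemp. Math. \textbf{414} (2006); arXiv:math/0602450.

\end{thebibliography}

\end{document}
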